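\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\begin{document}

\begin{center}
{\large \bf Collapse, universality and solitary waves in an information-theoretic nonlinear Schr\"odinger equation at all nonlinearity scales}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.1in}

\begin{abstract}
Nguyen, Tan and Parwani argued that the eigenstates of an information-theoretic nonlinear Schr\"odinger equation collapse when its length scale $L$ is large, and that their energy is then least at a universal value $\eta\sim0.9$ of a regulating parameter. We prove that the collapse occurs at every $L>0$. For $0<\eta<1$ and any confining polynomial potential there is no normalisable stationary state, and the energy is minimised only by Dirac combs. We derive the large $L$ energy and the optimal $\eta$, together with their leading exponentially small corrections. Universality fails at every finite $L$, which answers a question of those authors. We also classify the solitary waves of the free equation and exhibit wavepackets that collapse in finite time.
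\end{abstract}

\section{Introduction}

Nonlinear modifications of Schr\"odinger's equation provide test theories against which quantum linearity can be checked, and information theory gives one way of choosing among them. The linear equation follows when the Fisher information is added to the action of a classical ensemble \cite{reg}. Parwani \cite{P1} replaced that term by a regularised Kullback--Leibler divergence between the density and its translate. In one dimension the result is
\begin{equation}
i\hbar\,\partial_t\psi=-\frac{\hbar^2}{2m}\,\partial_x^2\psi+V(x)\psi+(Q_{NL}-Q)\psi ,\qquad
Q=-\frac{\hbar^2}{2m}\frac{(\sqrt p)''}{\sqrt p},\label{nls}
\end{equation}
where $p=|\psi|^2$. The nonlinearity contains a length $L>0$ and a parameter $0<\eta\le1$. We put
\[
\cE=\frac{\hbar^2}{4mL^2},\quad h=\eta L,\quad \kappa=\frac{\cE}{\eta^4},\quad c=\frac1{1-\eta},\quad \ell=-\ln(1-\eta).
\]
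Then the nonlinear potential of \cite{P1} is
\begin{equation}
Q_{NL}(x)=\kappa\,[\,g(u(x))-\eta\,u(x-h)\,],\qquad g(u)=1+\ln u-(1-\eta)u, \label{QNL}
\end{equation}
with
\[
u(x)=\frac{p(x)}{(1-\eta)p(x)+\eta\,p(x+h)}\in[0,c],
\]
and $u=0$ where $p=0$. The function $g$ increases on $(0,c]$, with $g(1)=\eta$ and $g(c)=\ell$.

A solution will mean a function that is $C^2$ in $x$ and obeys (\ref{nls}) wherever it is nonzero. Potentials are continuous and bounded below, and are called confining if $V\to+\infty$ as $|x|\to\infty$. We take $\eta<1$ unless stated otherwise.

For small $L$, Parwani and Tabia \cite{PT} computed first-order energy shifts, assuming that the spectrum deforms continuously. For states with nodes the shifts are least at $\eta\approx0.80$, whatever the potential; see also \cite{LP}. Parwani and Tan \cite{PTan} noticed that the stationary equation lives on a lattice. They found half-line solutions containing an arbitrary periodic function, and approximate localised solutions on the whole line. A reduction to a difference equation was also used in quantum cosmology \cite{PTar}.

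The large $L$ regime was treated by Nguyen, Tan and Parwani \cite{NTP}. Neglecting $p(x\pm h)$, they obtained a delta-function state of energy $\kappa\ell$, which is least at $\eta\sim0.9$. They supported this with a variational calculation and observed that the discretised solutions are truncated. They asked whether a potential-independent optimal $\eta$ exists at every $L$, and left solitary waves and wavepackets open.

Here we keep the neglected terms. We show that collapse needs no limit in $L$ (Theorems \ref{none} and \ref{ground}). We then prove the limiting formulae of \cite{NTP} for the ground state and find their first corrections (Theorems \ref{lead} and \ref{sharp}). The question on universality has a negative answer (Theorem \ref{nonuniv}), while solitary waves do exist (Theorem \ref{free}).

\section{Discretised States}

A \emph{chain} is a positive summable sequence $p_n$, indexed by an interval $I$ of integers and placed at the sites $x_n=x+nh$. We set $p_n=u_n=0$ outside $I$, and $u_n=p_n/((1-\eta)p_n+\eta p_{n+1})$ in $I$. The chain is \emph{stationary with energy $E$} if
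\begin{equation}
V(x_n)+\kappa\,[\,g(u_n)-\eta u_{n-1}\,]=E,\qquad n\in I. \label{chain}
\end{equation}
Proportional chains are identified.

\begin{lemma}\label{red}
Let $\phi(x)e^{-iEt/\hbar}$ be a normalisable solution. For almost every $x$, each maximal run of positive values of $p(x+nh)$ is a stationary chain with energy $E$. Conversely, a real $C^2$ function $\phi$ with this property for every $x$ gives a solution.
\end{lemma}

\begin{proof}
The sequence $p(x+nh)$ is summable for almost every $x$. The current $J$ is continuous, is locally constant where $\phi\ne0$, and vanishes at zeros of $\phi$. So either $J\equiv0$, or $J$ is a nonzero constant and $\phi$ has no zeros. The real part of (\ref{nls}) reads
\[
E=V+\frac{mJ^2}{2p^2}+Q_{NL}.
\]
If $J\ne0$, then $p(x+nh)\to0$ forces $u(x+nh)\to0$ as $n\to+\infty$. This makes $p(x+(n+1)h)/p(x+nh)$ tend to infinity, contradicting summability. Hence $J=0$, and we obtain (\ref{chain}). For real $\phi$ the kinetic term cancels $Q$, which gives the converse.
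\end{proof}

For $a,b\ge0$ let
\[
f(a,b)=a\ln\frac{a}{(1-\eta)a+\eta b},\qquad f(0,b)=0 .
\]
The inequality $\ln t\le t-1$ gives, for every $u>0$,
\begin{equation}
f(a,b)\ge g(u)\,a-\eta u\,b, \label{dual}
\end{equation}
with equality exactly when $a=u((1-\eta)a+\eta b)$. This is the usual dual bound for relative entropy. Taking $u=1$ gives the first of the inequalities $\eta(a-b)\le f(a,b)\le\ell a$, and the second is immediate. We may therefore define the energy of any nonnegative summable sequence $r$ on the lattice by
\[
H[r]=\sum_n r_nV(x_n)+\kappa\sum_n f(r_n,r_{n+1}).
\]

\begin{lemma}\label{barta}
Let $p$ be a stationary chain on $I$ with energy $E$. Every $r$ supported in $I$ obeys $H[r]\ge E\sum r_n$, with equality exactly when $r$ is proportional to $p$. In particular, a given set of sites carries at most one stationary chain.
\end{lemma}

\begin{proof}
Apply (\ref{dual}) to $f(r_n,r_{n+1})$ with $u=u_n$, and sum over $n\in I$. The $u_n$ are bounded, so we may shift the index in the last term and use (\ref{chain}). Equality forces each ratio $r_{n+1}/r_n$ to be that of $p$. For two stationary chains on the same sites, apply the inequality in both directions.
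\end{proof}

Now let $V$ be confining. If $V(x_n)>E+\kappa\eta(c-1)$, then (\ref{chain}) gives $g(u_n)<g(1)$, and so $p_{n+1}>p_n$. A summable chain therefore has a last site on the right. Label it $n=0$, call its position $x$, and put $U_j=u_{-j}$ and $v=(V-E)/\kappa$. Equation (\ref{chain}) becomes the explicit recursion
\begin{equation}
U_0=c,\qquad \eta\,U_{j+1}=g(U_j)+v(x-jh). \label{rec}
\end{equation}
It yields a chain of length $N\le\infty$ exactly when $0<U_j<c$ for $1\le j<N$ and, if $N$ is finite, $U_N=0$. The weights are then
\begin{equation}
\frac{p_{-j}}{p_{-j+1}}=\frac{\eta U_j}{1-(1-\eta)U_j}. \label{weights}
\end{equation}
Along a chain, (\ref{rec}) can also be written as
\begin{equation}
U_j=\exp[(1-\eta)U_j+\eta U_{j+1}-1-v(x-jh)]\le e^{\,c-1-v(x-jh)}, \label{expo}
\end{equation}
which shows that an infinite sequence of such weights is automatically summable.

This describes all stationary chains. A normalisable state would need a continuum of them with the same energy.

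\begin{theorem}\label{none}
Let $V$ be a confining polynomial, $L>0$ and $0<\eta<1$. For each $E$ and each $N\le\infty$, there are only finitely many stationary chains of energy $E$ and length $N$. Consequently (\ref{nls}) has no nonzero normalisable stationary state.
\end{theorem}

\begin{proof}
Fix $E$, and regard the $U_j$ in (\ref{rec}) as functions of $x$. Since $\eta U_1=\ell+v(x)\le\eta c$, the possible last sites form a bounded set. Suppose there are infinitely many, and let $\bar x$ be an accumulation point. At each of them (\ref{expo}) gives $U_j\ge e^{-1-v(x-jh)}$ for $j<N$. By induction, each $U_j$ with $j<N$ is positive near $\bar x$, and $U_{j+1}$ is analytic there.

\emph{An analytic identity.} If $N$ is finite, set $n=N$ and $w\equiv0$. If $N=\infty$, choose $y_0$ so that $|e^{c-1-v(z)}|\le1/2$ on the half-strip $\operatorname{Re}z<y_0$, $|\operatorname{Im}z|<1$. Consider holomorphic functions on this half-strip with $|w|\le c$. The map
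\[
w(z)\mapsto\exp[(1-\eta)w(z)+\eta w(z-h)-1-v(z)]
\]
preserves this class and contracts the supremum norm by a factor $1/2$. Its fixed point $w$ is positive on the real axis and tends to zero at $-\infty$. The same contraction estimate, applied to sequences in (\ref{expo}), shows that every infinite chain has $U_j=w(x-jh)$ whenever $x-jh<y_0$. Choose $n\ge1$ with $\bar x-nh<y_0$.

In both cases the identity theorem gives, near $\bar x$,
\begin{equation}
U_n(x)=w(x-nh)\ge0. \label{ident}
\end{equation}

\emph{Continuation.} Move $x$ to the left. The identity persists as long as $U_1,\dots,U_{n-1}$ remain positive. Suppose positivity first fails at $x'$, and let $j<n$ be the least index with $U_j(x')=0$. Then (\ref{rec}) gives $U_{j+1}\to-\infty$ as $x\downarrow x'$, whereas $U_{j+1}\ge0$ on $(x',\bar x]$. So positivity and (\ref{ident}) hold on all of $(-\infty,\bar x]$.

\emph{Behaviour at $-\infty$.} Let $k\ge2$ be the degree of $V$, put $\theta=(1-\eta)/\eta$, and define
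\[
P_j(x)=\frac1\eta\sum_{i=0}^{j-1}(-\theta)^{j-1-i}\,v(x-ih),\qquad j\ge1 .
\]
The coefficient of $x^k$ is proportional to $1-(-\theta)^j$, which vanishes only if $\theta=1$ and $j$ is even. In that case $P_j$ is a sum of differences $2[v(x-(i+1)h)-v(x-ih)]$, and has degree $k-1\ge1$. Thus no $P_j$ is constant.

We claim that $U_j=P_j+O(\ln|x|)\to+\infty$ as $x\to-\infty$, for $1\le j\le n$. This is clear for $j=1$. If it holds for some $j<n$, then $\ln U_j=O(\ln|x|)$, and (\ref{rec}) gives $U_{j+1}=P_{j+1}+O(\ln|x|)$. Hence $|U_{j+1}|\to\infty$, and $U_{j+1}\ge0$ fixes the sign. The case $j=n$ contradicts (\ref{ident}), since $w\to0$.

Only countably many lattices therefore carry a stationary chain of energy $E$. By Lemma \ref{red}, a normalisable stationary state vanishes almost everywhere.
\end{proof}

Some hypothesis on $V$ is needed. If $V$ is constant on an interval, any smooth real bump supported there, of width less than $h$, is stationary.

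The condition $\eta<1$ is also needed. At $\eta=1$, a chain starting at $x\in[0,h/2]$ obeys
\[
u_{-1}=0,\qquad u_n=\exp[u_{n-1}-1-v(x+nh)],\qquad p_{n+1}=p_n/u_n .
\]
For polynomial $V$ and $E\ge0$ we have $1+v(x+nh)\le C2^n$, with $C$ independent of $E$. Take $A$ large, and then $E$ so large that $u_0\ge2A$. Induction gives $u_n\ge A2^{n+1}$. Choosing $\sqrt{p_0(x)}$ to be a smooth bump in $(0,h/2)$ now produces a normalisable state.

\section{Ground States}

For $\psi=\sqrt p\,e^{iS/\hbar}$, the energy functional of (\ref{nls}) is
\[
\int\Big[\,p\,\frac{(S')^2}{2m}+pV+\kappa f\big(p(x),p(x+h)\big)\Big]dx ,
\]
which is least for constant $S$. It then extends to probability measures as
\[
\cH[\mu]=\int V\,d\mu+\kappa D_\eta(\mu),\qquad
D_\eta(\mu)=\mathrm{KL}\big(\mu\,\big\|\,(1-\eta)\mu+\eta\mu_+\big).
\]
Here $\mu_+(A)=\mu(A+h)$, and KL denotes relative entropy. We have $0\le D_\eta\le\ell$, with $D_\eta=\ell$ when $\mu$ and $\mu_+$ are mutually singular.

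Let $E_0(\eta)=\inf_\mu\cH[\mu]$ for $0<\eta\le1$. Relative entropy is jointly lower semicontinuous under weak convergence of its two arguments \cite{posner}. Hence $D_\eta(\mu)$ is lower semicontinuous in the pair $(\eta,\mu)$.

\begin{theorem}\label{ground}
Let $V$ be confining, $L>0$ and $0<\eta<1$. Then $E_0$ is attained, and it equals the infimum of the energy over smooth normalised wavefunctions. Every minimiser is a mixture of infinite stationary chains of energy $E_0$. For polynomial $V$ the mixture is finite, so no wavefunction attains $E_0$.
\end{theorem}

\begin{proof}
Minimising sequences are tight, so a minimiser $\mu$ exists. Decompose it according to the value of $x$ modulo $h$:
\[
\mu=\int_{[0,h)}\nu(dx)\sum_n r_n(x)\,\delta_{x+nh},\qquad \sum_n r_n(x)=1 .
\]
Translation by $h$ preserves each lattice, so $\cH[\mu]=\int H[r(x)]\,\nu(dx)$. By homogeneity, $H[r]-E_0\sum r_n\ge0$ for every $r$ on every lattice. Equality must hold for $r=r(x)$, for $\nu$-almost every $x$.

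Take such an $r$, and suppose $r_n=0<r_{n+1}$. Add a small mass $t$ at site $n$. Since $f$ decreases in its second argument, $H-E_0\sum r_n$ changes by at most $\kappa t\ln t+O(t)<0$, which is impossible. The support of $r$ is therefore an interval unbounded to the left. Varying each positive $r_n$ gives (\ref{chain}) with $E=E_0$. For polynomial $V$, Theorem \ref{none} allows only finitely many such chains.

Finally, keep the last $N$ sites of a minimising chain and normalise. The energy tends to $E_0$ as $N\to\infty$, because the series defining $H$ converge absolutely. Now replace each atom by a copy of one smooth bump of width less than $h$. This leaves $D_\eta$ unchanged, and the change in the potential energy vanishes with the width.
\end{proof}

By Lemma \ref{barta}, $E_0$ is also the lowest eigenvalue of the discretised problem (\ref{chain}). We call its minimising chains \emph{ground chains}.

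\section{Perturbative Regime}

Theorem \ref{none} shows that, in a polynomial trap, the perturbative energies of \cite{PT} are not eigenvalues of normalisable states. The linear ground state is nevertheless recovered in a weak sense.

Let $\zeta$ be smooth with compact support, and integrate (\ref{dual}) with $u=1-\eta h\zeta(x)$. Since
\[
g(u(x))-\eta u(x-h)=-\eta^2h^2\big[\tfrac12\zeta^2+\zeta'+O(h)\big],
\]
we obtain for small $h$, uniformly in $\mu$ and $\eta$,
\begin{equation}
\kappa D_\eta(\mu)\ge-\frac{\hbar^2}{4m}\int\big(\tfrac12\zeta^2+\zeta'\big)\,d\mu-O(h). \label{fisher}
\end{equation}

\begin{proposition}
Fix a confining $V$ and $\eta<1$. Let $\phi_0$ be the linear ground state, with energy $E_{\rm lin}$. As $L\to0$, $E_0\to E_{\rm lin}$ and the minimisers converge weakly to $\phi_0^2\,dx$.
\end{proposition}

\begin{proof}
We have $f(a,b)+\eta(b-a)=(\sqrt b-\sqrt a)^2\chi(b/a)$, where $\chi$ is bounded and continuous with $\chi(1)=2\eta^2$. For smooth, compactly supported $\phi\ge0$, dominated convergence gives $\kappa D_\eta(\phi^2dx)\to(\hbar^2/2m)\int(\phi')^2$. Thus $\limsup E_0\le E_{\rm lin}$, and the minimisers are tight.

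Let $\mu$ be a weak limit of minimisers. The supremum over $\zeta$ of $-\int(\frac12\zeta^2+\zeta')\,d\mu$ equals $\frac12\int(p')^2/p$ if $\mu$ has an absolutely continuous density $p$, and is infinite otherwise \cite{huber}. By (\ref{fisher}), the linear energy of $\sqrt p$ is at most $E_{\rm lin}$. This forces $p=\phi_0^2$ and $E_0\to E_{\rm lin}$.
\end{proof}

A related small-shift limit is known in differential privacy, where one minimises the largest divergence over a range of shifts \cite{cactus,tour}. The splitting into lattices used here depends on having a single shift.

\section{Nonperturbative Regime}

In this section $V$ is confining and $\min V=0$. A point mass at a zero of $V$ gives
\begin{equation}
E_0(\eta)\le\kappa\ell=\cE\,\Phi(\eta),\qquad \Phi(\eta)=-\frac{\ln(1-\eta)}{\eta^4}. \label{upper}
\end{equation}
This is the energy found in \cite{NTP}. Define
\[
\Psi(\eta)=\eta^5\Phi'(\eta)=\frac{\eta}{1-\eta}+4\ln(1-\eta),\qquad\text{so that}\qquad
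\Psi'(\eta)=\frac{4\eta-3}{(1-\eta)^2}.
\]
Since $\Psi(0)=0$ and $\Psi\to+\infty$ as $\eta\to1$, the function $\Phi$ has a unique minimum. It lies at $\eta_*\approx0.90335$, where $\Phi\approx3.51$.

We call $\eta$ \emph{optimal} if it minimises $E_0$ over the whole range $(0,1]$. The two ends of this range need care, because the approximation of \cite{NTP} is not uniform there. In the next lemma we use units $L=\cE=1$, so that $h=\eta$ and the potential is $W(y)=V(Ly)/\cE$.

\begin{lemma}\label{compact}
Let $W_i\ge0$ tend to infinity uniformly outside every neighbourhood of a finite set $Z$. Suppose that $\cH_i=\int W_i\,d\mu_i+\eta_i^{-4}D_{\eta_i}(\mu_i)$ is bounded. Then, along a subsequence, $\eta_i\to\bar\eta\in(0,1)$ and $\mu_i$ converges weakly to a probability measure $\mu$ on $Z$, with
\[
\liminf\cH_i\ge\bar\eta^{-4}D_{\bar\eta}(\mu).
\]
\end{lemma}

\begin{proof}
The potential term makes the $\mu_i$ tight and confines any limit to $Z$. Pass to a subsequence with $\mu_i\to\mu$ and $\eta_i\to\bar\eta\in[0,1]$.

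If $\bar\eta=0$, use (\ref{fisher}) with $\zeta=0$ and $\zeta'=-A$ on $Z$. This gives $\liminf\cH_i\ge A$ for every $A$, which is impossible. For $\bar\eta>0$, the stated inequality follows from lower semicontinuity. It excludes $\bar\eta=1$: the rightmost atom of $\mu$ is not an atom of $\mu_+$, so $D_1(\mu)=\infty$.
\end{proof}

\begin{theorem}\label{lead}
As $L\to\infty$, $E_0(\eta)/\cE\to\Phi(\eta)$ for each $\eta<1$. For large $L$ an optimal value $\eta_L$ exists, and every choice of it tends to $\eta_*$.
\end{theorem}

\begin{proof}
Lemma \ref{compact} applies with $Z=\{0\}$, and $D_\eta(\delta_0)=\ell$. Together with (\ref{upper}), this gives the first claim. It also shows that pairs $(\eta,\mu)$ with energy at most $\cE\Phi(\eta_*)$ must have $\eta\to\eta_*$ as $L\to\infty$. For large $L$ we may therefore restrict $\eta$ to a compact subinterval of $(0,1)$. There the minimum is attained, by tightness and lower semicontinuity.
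\end{proof}

The potential first appears beyond all orders in $1/L$. It enters through its value one lattice step to the left of the well.

\begin{theorem}\label{sharp}
Let $V$ be a confining polynomial of degree $k$ with $\min V=0$, and take its rightmost zero as the origin. Put
\[
M=\frac{V(-\eta L)}{\kappa},\qquad q=\frac{\eta}{1-\eta}\,e^{-1-M}.
\]
Let $\rho$ denote any quantity that is $O(\exp(-\gamma L^{k+2}))$ for some $\gamma>0$.

\emph{(a)} As $L\to\infty$, uniformly for $\eta$ in compact subsets of $(0,1)$,
\begin{equation}
E_0=\kappa\,[\,\ell-q\,(1+\rho)\,]. \label{E0}
\end{equation}
Every normalised ground chain has its last site at $x=\rho$, and has $p_{-1}=q(1+\rho)$ and $\sum_{j\ge2}p_{-j}=q\rho$.

\emph{(b)} With $M_*$ the value of $M$ at $\eta_*$, every optimal value obeys
\begin{equation}
\eta_L=\eta_*-\frac{(k+4)\,\eta_*(1-\eta_*)}{4\eta_*-3}\;M_*\,e^{-1-M_*}\,\big(1+O(1/L)\big). \label{etaL}
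\end{equation}
\end{theorem}

\begin{proof}
(a) Note that $\kappa$ is of order $L^{-2}$ and $M$ is of order $L^{k+2}$. For a ground chain, the first step of (\ref{rec}) reads
\begin{equation}
(\kappa\ell-E_0)+V(x)=\kappa\eta U_1 , \label{top}
\end{equation}
and both terms on the left are nonnegative. Since $U_1\le c$, the last site $x$ stays bounded. Then (\ref{expo}) gives, for some $\gamma>0$,
\begin{equation}
U_j\le\exp(-\gamma j^kL^{k+2}),\qquad j\ge1. \label{tail}
\end{equation}
Returning to (\ref{top}), we find $E_0/\kappa=\ell+\rho$ and $V(x)=\rho$. The zeros of $V$ have finite order, so $x=z+\rho$ for some zero $z\le0$. Equation (\ref{expo}) with $j=1$ now yields
\begin{equation}
\eta U_1=\frac{\eta}{1-\eta}\,e^{-1-V(z-h)/\kappa}\,(1+\rho). \label{U1}
\end{equation}

As a trial state, put mass $1$ at the origin and mass $q$ at $-h$. Since $\ln(q/\eta)=\ell-1-M$,
\[
(1+q)E_0\le\kappa\,[\,\ell+qM+q\ln(q/\eta)\,]=\kappa\,[\,(1+q)\ell-q\,].
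\]
Combining this with (\ref{top}) gives
\begin{equation}
\frac q{1+q}\le\ell-\frac{E_0}\kappa\le\eta U_1 . \label{sandwich}
\end{equation}
If $z<0$, then $[V(z-h)-V(-h)]/\kappa\to+\infty$. By (\ref{U1}) we would have $\eta U_1/q\to0$, contradicting (\ref{sandwich}). Hence $z=0$ for large $L$, and $\eta U_1=q(1+\rho)$. This proves (\ref{E0}). The weights follow from (\ref{weights}) and (\ref{tail}).

(b) Take a normalised ground chain at $\eta=\eta_L$. Keep $x$ and the weights fixed, and vary $\eta$, moving the sites to $x+n\eta L$. The energy of this trial family is least at $\eta_L$, so its derivative vanishes there. We have $\partial_\eta f(p_n,p_{n+1})=u_n(p_n-p_{n+1})$. Termwise differentiation is justified by (\ref{tail}) and the bound $u_n\le c$. After multiplying by $\eta/\kappa$, the condition becomes
\begin{equation}
\frac h\kappa\sum_n np_nV'(x_n)-4D_\eta+\eta\sum_n u_n(p_n-p_{n+1})=0. \label{HF}
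\end{equation}

We evaluate the three terms using part (a), (\ref{top}) and (\ref{tail}). The first is dominated by $n=-1$, and $-hV'(-h)=kV(-h)(1+O(1/L))$. This gives
\begin{align*}
\frac h\kappa\sum_n np_nV'(x_n)&=kMq\,(1+O(1/L)),\\
D_\eta=\frac1\kappa\Big(E_0-\sum_np_nV(x_n)\Big)&=\ell-Mq+O(q),\\
\eta\sum_n u_n(p_n-p_{n+1})&=\eta c+O(q).
\end{align*}
Thus (\ref{HF}) reduces to
\[
\Psi(\eta_L)=-(k+4)\,Mq\,(1+O(1/L)).
\]
Since $\eta_L\to\eta_*$ and $\Psi'(\eta_*)>0$, it follows that $\eta_L-\eta_*=\rho$. The derivative $\partial_\eta M$ grows only polynomially in $L$, so $M=M_*+\rho$. Expanding $\Psi$ about $\eta_*$ gives (\ref{etaL}).
\end{proof}

When there are several equally deep wells, the theorem shows that the ground state selects the rightmost one, whatever their curvatures.

For the oscillator $V=m\omega^2x^2/2$, let $a=\sqrt{\hbar/m\omega}$ and $\epsilon=L/a$, as in \cite{NTP}. Then $M=2\eta^6\epsilon^4$, and
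\begin{align}
E_0&\simeq\frac{\hbar\omega}{4\epsilon^2\eta^4}\Big[-\ln(1-\eta)-\frac{\eta}{1-\eta}\,e^{-1-2\eta^6\epsilon^4}\Big],\nonumber\\
\eta_*-\eta_L&\simeq0.314\,M_*e^{-M_*}. \label{sho}
\end{align}

We can now answer the question raised in \cite{NTP}.

\begin{theorem}\label{nonuniv}
Fix any $L>0$.

\emph{(a)} No value of $\eta$ is optimal for all harmonic oscillators.

\emph{(b)} Let $1/2<\eta_0<1$, and choose an integer $N>\Phi(\eta_0)/\Phi(\eta_*)$. For large $K$ the potential
\[
V_K(x)=K\prod_{j=0}^{N-1}(x-j\eta_0L)^2
\]
has an optimal $\eta$, and every choice of it tends to $\eta_0$ as $K\to\infty$. The optimal values of polynomial traps are therefore dense in $[1/2,1]$.
\end{theorem}

\begin{proof}
(a) In the units of Lemma \ref{compact} the oscillator is $W=2\epsilon^4y^2$. So (\ref{sho}) also applies as $\omega\to\infty$ at fixed $L$. It shows that all optimal values lie strictly below $\eta_*$ for large $\omega$, and converge to it. No single value can do both.

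(b) At $\eta=\eta_0$, put equal masses on the $N$ wells. Since $f(a,a)=0$, only the last site contributes, and the energy is $\cE\Phi(\eta_0)/N<\cE\Phi(\eta_*)$.

Take any sequence of pairs $(\eta,\mu)$ with at most this energy, as $K\to\infty$. Apply Lemma \ref{compact} with $Z=\{j\eta_0:0\le j<N\}$. Suppose $\bar\eta\ne\eta_0$. As $\bar\eta<1<2\eta_0$, no two points of $Z$ differ by $\bar\eta$. The limit $\mu$ is then singular to $\mu_+$, and the limiting energy is at least $\cE\Phi(\bar\eta)\ge\cE\Phi(\eta_*)$. This is a contradiction, so $\bar\eta=\eta_0$. Existence of an optimal value follows as in Theorem \ref{lead}.
\end{proof}

\section{Solitary Waves and Wavepackets}

Now let $V=0$. The nonlinearity depends only on $p$ and commutes with translations. A stationary state $\phi$ of energy $E$ therefore gives a solution moving at any speed $s$:
\begin{equation}
\psi=\phi(x-st)\exp\Big\{\frac i\hbar\big[msx-(E+\tfrac12ms^2)t\big]\Big\}. \label{boost}
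\end{equation}
By a solitary wave we mean a normalisable solution of this form. Their existence was suggested heuristically in \cite{P1}.

\begin{theorem}\label{free}
Let $V=0$ and $0<\eta<1$. Every stationary chain is finite. Up to translation there is exactly one normalised stationary chain $p^{(N)}$ of each length $N$. Its energy $\kappa\lambda_N$ satisfies
\[
\ell=\lambda_1>\lambda_2>\dots>0,\qquad \lambda_N\le\ell/N .
\]
Solitary waves exist exactly for $E=\kappa\lambda_N$. Almost everywhere, their densities have the form
\begin{equation}
|\phi(x)|^2=\sum_{j=0}^{N-1}p^{(N)}_{-j}\,B(x+jh), \label{profile}
\end{equation}
where $B\ge0$ is integrable and $B(x)B(x+jh)=0$ for $1\le j\le N$.

Conversely, let $\beta$ be any nonzero smooth real function supported in an interval shorter than $h$. Then
\[
\phi(x)=\sum_{j=0}^{N-1}\sqrt{p^{(N)}_{-j}}\;\beta(x+jh)
\]
is the profile of a smooth, compactly supported solitary wave.
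\end{theorem}

\begin{proof}
By Lemma \ref{barta}, a normalised stationary chain has $E=\kappa\sum f(p_n,p_{n+1})$. Here $f(a,b)\ge\eta(a-b)$, with equality only for $a=b$. The lower bounds sum to zero and a summable chain is not constant, so $E>0$. Equation (\ref{chain}) then gives
\[
\eta(u_n-u_{n-1})=E/\kappa+(u_n-1-\ln u_n)\ge E/\kappa,\qquad n\in I .
\]
Since $0\le u_n\le c$, the chain is finite.

For existence, minimise $H$ over probability vectors on $N$ consecutive sites. As in the proof of Theorem \ref{ground}, a minimiser has no empty site in this window to the left of an occupied one. If its last site were empty, translating it one step to the right would give a minimiser that violates this rule. So all $N$ sites are occupied, and the minimiser is a stationary chain. Lemma \ref{barta} gives uniqueness and $\lambda_N<\lambda_{N-1}$. The uniform trial vector gives $\lambda_N\le\ell/N$.

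By Lemma \ref{red}, a stationary state consists of chains of one energy, and hence of one length. Let $B(x)$ be the mass of the chain whose last site is $x$, and zero if there is none. This gives (\ref{profile}). The condition on $B$ says that distinct chains on a lattice are separated by an empty site. The converse also follows from Lemma \ref{red}.
\end{proof}

For example, at $\eta=1/2$ the recursion (\ref{rec}) with $N=2$ gives $U_1=2/e$ and $\lambda_2=\ln2-1/e$. The left and right humps carry probabilities $1/e$ and $1-1/e$. The freedom in $\beta$ is the same kind of degeneracy as that found on the half-line in \cite{PTan}.

Collapse can also happen dynamically. Suppose a packet is supported in an interval shorter than $h$. Then $Q_{NL}=\kappa\ell$ wherever $\psi\neq0$, and (\ref{nls}) reduces to the classical continuity and Hamilton--Jacobi equations, with a constant added to $V$.

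\begin{proposition}
Let $V=m\omega^2x^2/2$, $L>0$ and $0<\eta<1$. Take $\beta$ as in Theorem \ref{free}, with $\int\beta^2=1$. For $0\le t<\pi/2\omega$,
\[
\psi=\frac{\beta(x/\cos\omega t)}{\sqrt{\cos\omega t}}\,
\exp\Big\{-\frac i\hbar\big[\tfrac12m\omega x^2\tan\omega t+\kappa\ell\,t\big]\Big\}
\]
solves (\ref{nls}), and $|\psi|^2dx\to\delta_0$ as $t\to\pi/2\omega$.
\end{proposition}

\begin{proof}
The support stays shorter than $h$. The phase $S=-\frac12m\omega x^2\tan\omega t-\kappa\ell t$ obeys $\partial_tS+(S')^2/2m+V+\kappa\ell=0$. The density is transported along the trajectories $x_0\cos\omega t$ of the velocity field $S'/m$, so it obeys the continuity equation. All these trajectories reach the origin at $t=\pi/2\omega$.
\end{proof}

\section{Summary and Outlook}

The localisation that \cite{NTP} found at large $L$ is present at every $L>0$. The information term couples only points a distance $\eta L$ apart, so it does not resist compression within one lattice cell. In a polynomial trap with $\eta<1$, this removes all normalisable stationary states and makes the ground states atomic. The scale $L$ controls how the weight is shared among the atoms: they approximate the linear density for small $L$, and a single atom dominates for large $L$.

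The value $\eta_*\approx0.90335$ is universal in the limit $L\to\infty$ at fixed potential, with the correction (\ref{etaL}). At any fixed $L$, suitable traps bring the optimal $\eta$ arbitrarily close to any point of $[1/2,1]$.

We have treated one particle in one dimension, with the unsymmetrised nonlinearity. The parity-symmetric and higher-dimensional equations of \cite{P1} remain to be analysed in the same way. The stability of the solitary waves, their collisions and the general initial value problem are also open.

\end{document}
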